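\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Lw}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\MOD}{\operatorname{\mathsf{Mod}}}
\newcommand{\Act}{\mathsf{Act}^B_{\omega_1}}
\newcommand{\Syn}{\overline{\langle \cL \mid \cT \rangle}{}^B_{\omega_1}}
\newcommand{\den}[1]{\llbracket #1 \rrbracket}
\newcommand{\defn}[1]{\textbf{#1}}

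\begin{document}

\title{A short proof of strong conceptual completeness for $\Lw$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chen's strong conceptual completeness theorem for $\Lw$, which identifies the imaginary sorts of a countable theory with the fiberwise countable Borel actions of its groupoid of countable models. Earlier proofs first make the action étalé, by a Becker--Kechris change of topology, and then apply a representation theorem of Joyal--Tierney type. We replace both steps with one Baire category argument in the symmetric group. The correspondence between Borel functors and interpretations follows directly.
\end{abstract}

\section{Introduction}

Strong conceptual completeness, a notion due to Makkai \cite{Mak}, is the property of a logic that the models of a theory, suitably organized, determine everything definable in that theory. Chen \cite{C19} established it for the infinitary logic $\Lw$. The purpose of this paper is to give a simpler proof of Chen's theorem, in the same generality.

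Fix a countable $\Lw$-theory $\cT$ in a countable language $\cL$. Its models on initial segments of $\NN$, finite or infinite, form a standard Borel space $\Mod(\cL,\cT)$. Together with their isomorphisms they form a standard Borel groupoid $\MOD(\cL,\cT)$. An \defn{imaginary sort} $A$ is a formal quotient of a countable disjoint union of formulas by a definable equivalence relation; it defines a countable set $A^\cM$ in each countable model $\cM$. An \defn{interpretation} $F : (\cL,\cT) \to (\cL',\cT')$ is an imaginary sort of $\cT'$ with definable relations that make it a model of $\cT$. Evaluating $F$ in the models of $\cT'$ gives a Borel functor $F^* : \MOD(\cL',\cT') \to \MOD(\cL,\cT)$. The most concrete form of Chen's theorem says that this accounts for all Borel functors.

\begin{theorem}[Chen]
\label{thm:functors}
Let $(\cL,\cT)$ and $(\cL',\cT')$ be countable theories.
\begin{enumerate}
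\item[(i)] For each Borel functor $\Phi : \MOD(\cL',\cT') \to \MOD(\cL,\cT)$, there are an interpretation $F : (\cL,\cT) \to (\cL',\cT')$ and a Borel natural isomorphism $F^* \cong \Phi$.
\item[(ii)] For interpretations $F, G : (\cL,\cT) \to (\cL',\cT')$, each Borel natural isomorphism $F^* \cong G^*$ is induced by a unique definable isomorphism $F \cong G$.
\end{enumerate}
\end{theorem}

The difficulty lies in finding the imaginary sort. For a given sort $A$, the sets $A^\cM$ are the fibers of a countable-to-one Borel map $\den{A} \to \Mod(\cL,\cT)$, and isomorphisms of models act on these fibers in a Borel way. A space with such a map and such an action is called a \defn{fiberwise countable Borel $\MOD(\cL,\cT)$-space}.

\begin{theorem}[Chen]
\label{thm:naming}
For each fiberwise countable Borel $\MOD(\cL,\cT)$-space $X$, there is an imaginary sort $A$ with $\den{A} \cong X$.
\end{theorem}

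Write $\Act(\MOD(\cL,\cT))$ for the category of these spaces and Borel equivariant maps. Write $\Syn$ for the category of imaginary sorts and definable functions, known as the \defn{syntactic Boolean $\omega_1$-pretopos} of $\cT$. The main theorem of \cite{C19} is the following.

\begin{theorem}[Chen]
\label{thm:main}
For every countable $\Lw$-theory $\cT$, evaluation in countable models is an equivalence of categories
\[
\den{-} : \Syn \longrightarrow \Act(\MOD(\cL,\cT)).
\]
\end{theorem}

We know of the following earlier proofs of these results, in whole or in part.
\begin{itemize}
\item Harrison-Trainor, Miller and Montalbán \cite{HMM} proved Theorem~\ref{thm:functors}(i) when each theory has a single countable model up to isomorphism, building on their work with Melnikov on computable functors \cite{HMMM}. They force with several mutually generic copies of the model, prove that forcing is definable, and assemble the interpretation from what is forced about the functor.

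\item Chen \cite{C19} proves Theorem~\ref{thm:naming} in two stages. The first refines the proof of Lupini's groupoid version \cite{Lup} of the Becker--Kechris theorem \cite{BK}, so as to make $X$ a continuous étalé space for the topology of a sufficiently large countable fragment. The second shows that continuous étalé actions come from imaginary sorts, either by an argument in the manner of Awodey and Forssell \cite{AF} or by the Joyal--Tierney theorem \cite{JT}.

\item Chen later derived the first stage from a general theory of topological realization \cite{C22}, and reworked the second for general étalé parametrizations of the models \cite{C23}. The resulting proof has the same two stages. For recent work on the continuous side of the subject, see de~Brecht \cite{deB}.
\end{itemize}

Our proof uses neither stage, and puts no topology on $X$ or on the space of models. By the Lusin--Novikov theorem, there is a Borel map $c : X \to \NN$ that is injective on each fiber. Let $x$ lie over the model $\cM$. Say that a number $i$ and an injective tuple $\vec a \in M^n$ \emph{name} $x$ if
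\[
c(g \cdot x) = i \quad\text{for comeagerly many of the permutations $g$ of $M$ taking $\vec a$ to $(0,\dots,n-1)$.}
\]
By the Baire category theorem, every point has a name, and two points in one fiber never share a name. Each fiber is therefore a quotient of a set of names. The relation of naming the same point is Borel and isomorphism-invariant, so it is definable by the Lopez-Escobar theorem. Its defining formulas are the required imaginary sort.

The ingredients of this argument have precedents. Representing an imaginary element by a tuple and a number is an idea of \cite{HMMM,HMM}. The set of points with a given name is a Vaught transform \cite{Vau} of $c^{-1}(i)$. That such a set meets each fiber at most once is observed in \cite[Lemma~3.2]{C19}, on the way to constructing the étalé topology. Our contribution is to apply the Lopez-Escobar theorem directly to the overlaps of these sets, which the action permutes just as it permutes tuples. Since a name refers to an actual point of $X$, the equivalence relation on names is the kernel of a map onto $X$, and no comparison of generic copies is needed. We do not reprove the two intermediate results \cite[Theorems~1.4 and~1.5]{C19}, which have their own interest, or the complexity bounds of \cite{HMM}.

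\bigskip

Sections~\ref{sec:groupoid} and~\ref{sec:imag} contain the definitions, which are those of \cite{C19}. They also state the four classical results that we quote: the Baire category, Montgomery--Novikov, Lusin--Novikov and completeness theorems. In Section~\ref{sec:le} we prove the Lopez-Escobar theorem and deduce that $\den{-}$ is full and faithful. Section~\ref{sec:naming} contains the new argument, and proves Theorems~\ref{thm:naming} and~\ref{thm:main}. Theorem~\ref{thm:functors} is deduced in Section~\ref{sec:interp}.

\section{The groupoid of models and its actions}
\label{sec:groupoid}

This section describes the groupoid of models in terms of symmetric groups and collects the descriptive set theory that we use.

Languages are countable and relational, function symbols being replaced by their graphs. Structures may be finite or empty. Each formula $\phi$ comes with a finite list of variables that includes its free ones. If there are $n$ of them, then $\phi^\cM \subseteq M^n$ is the set defined by $\phi$ in a structure $\cM$ with universe $M$.

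Let $N$ range over the initial segments $0, 1, 2, \dots, \NN$ of $\NN$, and let $n_R$ be the arity of $R$. The $\cL$-structures on these sets form the standard Borel space $\bigsqcup_N \prod_{R \in \cL} 2^{N^{n_R}}$. By induction on the $\Lw$-formula $\phi$, the condition $\vec a \in \phi^\cM$ is Borel in $\cM$ for each tuple $\vec a$ of natural numbers. In particular, the models of the countable theory $\cT$ form a Borel subset $\Mod(\cL,\cT)$.

Let $S_N$ be the group of permutations of $N$, with the Polish topology of pointwise convergence. For finite $N$ it is a finite discrete group. Each $g \in S_M$ is an isomorphism from $\cM$ to a unique structure $g \cdot \cM$ on $M$. Every isomorphism between members of $\Mod(\cL,\cT)$ is of this form, so the morphisms of $\MOD(\cL,\cT)$ form the standard Borel space of pairs $(g,\cM)$ with $g \in S_M$.

A \defn{fiberwise countable Borel $\MOD(\cL,\cT)$-space} thus consists of:
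\begin{itemize}
\item a standard Borel space $X$ and a countable-to-one Borel map $p : X \to \Mod(\cL,\cT)$;
\item for each $N$, a Borel action of $S_N$ on $X_N := \{x \mid p(x) \text{ has universe } N\}$, such that $p(g \cdot x) = g \cdot p(x)$.
\end{itemize}
A map between such spaces is \defn{equivariant} if it commutes with both the projections and the actions. A subset is \defn{invariant} if the actions preserve it.

For $\vec a \in N^n$, consider the open set
\[
U_{\vec a} := \{g \in S_N \mid g(a_k) = k \text{ for all } k < n\},
\]
where $N$ will be clear from context. It is nonempty exactly when $\vec a$ is injective, and it is all of $S_N$ when $\vec a$ is the empty tuple. The sets $U_{(g^{-1}(0),\dots,g^{-1}(l-1))}$, for finite $l \le |N|$, form a decreasing neighborhood basis at $g$. Hence every nonempty open subset of $U_{\vec a}$ contains $U_{\vec a'}$ for some injective $\vec a'$ extending $\vec a$.

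As usual, $\exists^*$ means ``for nonmeagerly many'' and $\forall^*$ means ``for comeagerly many''.

\begin{fact}[{Baire category; \cite[8.4, 8.22, 8.26]{Kec}}]
\label{fact:baire}
In a Polish space, every nonempty open set is nonmeager, and every nonmeager Borel set is comeager in some nonempty open set.
\end{fact}

Applying this inside $U_{\vec a}$, we get for every Borel $C \subseteq S_N$ that
\begin{equation}
\label{eq:baire}
\exists^* g \in U_{\vec a}\, (g \in C)
\iff
\text{for some injective $\vec a'$ extending $\vec a$, }\ \forall^* g \in U_{\vec a'}\, (g \in C).
\end{equation}

\begin{fact}[{Montgomery--Novikov; \cite[16.1]{Kec}}]
\label{fact:mn}
If $X$ is standard Borel, $U$ is Polish and $C \subseteq X \times U$ is Borel, then $\{x \mid \forall^* g \in U\, ((x,g) \in C)\}$ is Borel.
\end{fact}

\begin{fact}[{Lusin--Novikov; \cite[18.10, 18.14]{Kec}}]
\label{fact:ln}
Let $p : X \to Y$ be a countable-to-one Borel map between standard Borel spaces. Then $p$ takes Borel sets to Borel sets, and there is a Borel map $c : X \to \NN$ that is injective on each fiber of $p$.
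\end{fact}

By the first assertion, a Borel bijection between standard Borel spaces has a Borel inverse, and a map with Borel graph is Borel.

\section{Imaginary sorts and definable functions}
\label{sec:imag}

This section defines the category $\Syn$ and the functor $\den{-}$. The definitions refer to provability, about which we need only the following.

\begin{fact}[{Completeness; \cite{Kar,Lop}}]
\label{fact:complete}
A countable $\Lw$-theory proves an $\Lw$-sentence if and only if the sentence holds in all of its countable models.\footnote{As in \cite{C19}, the proof system is meant to allow empty universes. For a system that excludes them, add $\exists x\, (x = x)$ to every theory.}
\end{fact}

An \defn{imaginary sort} $A$ consists of a countable set $I$ and $\Lw$-formulas $\alpha_i(\vec x)$ and $\epsilon_{ij}(\vec x,\vec y)$, for $i,j \in I$, where the lengths of $\vec x$ and $\vec y$ depend on $i$ and $j$ respectively. It is required that $\cT$ prove the universal closures of
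\begin{align*}
\epsilon_{ij}(\vec x,\vec y) &\Rightarrow \alpha_i(\vec x) \wedge \alpha_j(\vec y), &
\alpha_i(\vec x) &\Rightarrow \epsilon_{ii}(\vec x,\vec x), \\
\epsilon_{ij}(\vec x,\vec y) &\Rightarrow \epsilon_{ji}(\vec y,\vec x), &
\epsilon_{ij}(\vec x,\vec y) \wedge \epsilon_{jk}(\vec y,\vec z) &\Rightarrow \epsilon_{ik}(\vec x,\vec z).
\end{align*}
By Fact~\ref{fact:complete}, this holds exactly when $\bigsqcup_{i,j} \epsilon_{ij}^\cM$ is an equivalence relation on $\bigsqcup_i \alpha_i^\cM$ for each $\cM \in \Mod(\cL,\cT)$. We write $A^\cM$ for the quotient, and $[i,\vec a]$ for the class of $\vec a \in \alpha_i^\cM$.

Let $A_1,\dots,A_r$ be imaginary sorts, where $r \ge 0$ and $A_t$ has formulas $\alpha^t_i, \epsilon^t_{ij}$. A \defn{definable relation} $\rho$ on $A_1 \times \dots \times A_r$ is a family of formulas $\rho_{i_1 \dots i_r}$, taken up to $\cT$-provable equivalence, for which $\cT$ proves the universal closures of
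\begin{align*}
\rho_{i_1 \dots i_r}(\vec x_1,\dots,\vec x_r) &\Rightarrow \textstyle\bigwedge_t \alpha^t_{i_t}(\vec x_t), \\
\rho_{i_1 \dots i_r}(\vec x_1,\dots,\vec x_r) \wedge \textstyle\bigwedge_t \epsilon^t_{i_t j_t}(\vec x_t,\vec y_t) &\Rightarrow \rho_{j_1 \dots j_r}(\vec y_1,\dots,\vec y_r).
\end{align*}
By Fact~\ref{fact:complete}, this says that in each $\cM$ the family defines the preimage, under the quotient maps, of a set $\rho^\cM \subseteq A_1^\cM \times \dots \times A_r^\cM$.

A \defn{definable function} $f : A_1 \to A_2$ is a definable relation $\rho$ on $A_1 \times A_2$ for which $\cT$ also proves the universal closures of
\[
\rho_{ik}(\vec x,\vec y) \wedge \rho_{il}(\vec x,\vec z) \Rightarrow \epsilon^2_{kl}(\vec y,\vec z),
\qquad
\alpha^1_i(\vec x) \Rightarrow \textstyle\bigvee_k \exists \vec y\, \rho_{ik}(\vec x,\vec y).
\]
Equivalently, each $\rho^\cM$ is the graph of a function $f^\cM : A_1^\cM \to A_2^\cM$. The identity of a sort is given by its formulas $\epsilon_{ij}$, and $\rho$ followed by $\sigma$ is given by the formulas $\bigvee_k \exists \vec y\, (\rho_{ik}(\vec x,\vec y) \wedge \sigma_{kl}(\vec y,\vec z))$. In each model these define the ordinary identity and composite. The resulting category is $\Syn$.

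We turn to the functor. For an imaginary sort $A$, put
\begin{align*}
D_A &:= \{(\cM,i,\vec a) \in \Mod(\cL,\cT) \times I \times \NN^{<\omega} \mid \vec a \in \alpha_i^\cM\}, \\
\den{A} &:= \{(\cM,z) \mid \cM \in \Mod(\cL,\cT),\ z \in A^\cM\}.
\end{align*}
The set $D_A$ is Borel, and we give $\den{A}$ the quotient $\sigma$-algebra along the natural map $q_A : D_A \to \den{A}$. To see that this is standard, fix an enumeration of $I \times \NN^{<\omega}$, and let $s_A : \den{A} \to D_A$ choose the \defn{first representative} of each class. Then $s_A \circ q_A$ is Borel. So $s_A$ and $q_A$ give mutually inverse Borel maps between $\den{A}$ and the Borel set of fixed points of $s_A \circ q_A$. Since Borel bijections have Borel inverses, this is the only standard Borel structure on $\den{A}$ that makes $q_A$ Borel; in particular, it is the one used in \cite{C19}.

The action $g \cdot (\cM,[i,\vec a]) := (g \cdot \cM, [i,g(\vec a)])$ is well defined, because isomorphisms preserve formulas. It is Borel, because it can be computed on first representatives. So $\den{A}$ is a fiberwise countable Borel $\MOD(\cL,\cT)$-space. For the same two reasons, a definable relation $\rho$ yields an invariant Borel subset $\den{\rho} := \bigsqcup_\cM \rho^\cM$ of the \defn{fiber product}
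\[
\{(\cM,z_1,\dots,z_r) \mid \cM \in \Mod(\cL,\cT),\ z_t \in A_t^\cM \text{ for all } t\}
\]
of $\den{A_1},\dots,\den{A_r}$. For a definable function $f : A_1 \to A_2$, this subset is the graph of a map $\den{f} : \den{A_1} \to \den{A_2}$, which is therefore Borel and equivariant. This defines the functor $\den{-}$.

\section{The Lopez-Escobar theorem}
\label{sec:le}

This section proves the Lopez-Escobar definability theorem \cite{Lop} in a form that allows free variables and finite models. The argument is Vaught's \cite{Vau}; compare \cite[16.9]{Kec} and \cite[\S7]{C19}. Put
\[
\den{\XX^m} := \{(\cM,\vec b) \mid \cM \in \Mod(\cL,\cT),\ \vec b \in M^m\},
\qquad
g \cdot (\cM,\vec b) := (g \cdot \cM, g(\vec b)).
\]

\begin{theorem}[Lopez-Escobar]
\label{thm:le}
Every invariant Borel set $B \subseteq \den{\XX^m}$ is equal to $\{(\cM,\vec b) \mid \vec b \in \phi^\cM\}$ for some $\Lw$-formula $\phi$.
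\end{theorem}
\begin{proof}
For every Borel $B \subseteq \den{\XX^m}$, invariant or not, and every $n$, we find a formula $\phi_{B,n}(x_0,\dots,x_{n-1},\vec y)$ such that for all $(\cM,\vec b) \in \den{\XX^m}$ and $\vec a \in M^n$,
\[
\cM \models \phi_{B,n}(\vec a,\vec b) \iff \exists^* g \in U_{\vec a}\, (g \cdot (\cM,\vec b) \in B).
\]
An invariant $B$ is then defined by $\phi_{B,0}$. Let $\delta_l$ be the formula saying that $x_0,\dots,x_{l-1}$ are distinct.

The Borel sets are generated by those of the form
\[
B = \{(\cM,\vec b) \mid |M| \ge k \text{ and } \cM \models \theta(0,\dots,k-1,\vec b)\},
\]
where $\theta$ is atomic or $\top$. For such $B$, we have $g \cdot (\cM,\vec b) \in B$ if and only if $|M| \ge k$ and $\cM \models \theta(g^{-1}(0),\dots,g^{-1}(k-1),\vec b)$. This is an open condition on $g$, so it holds for nonmeagerly many $g \in U_{\vec a}$ exactly when it holds for one. With $l := \max(k,n)$, we may therefore take
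\[
\phi_{B,n} := \exists x_n \dots \exists x_{l-1}\, (\delta_l \wedge \theta(x_0,\dots,x_{k-1},\vec y)).
\]
For countable unions and complements, take
\[
\phi_{\bigcup_j B_j,\, n} := \bigvee_j \phi_{B_j,n},
\qquad
\phi_{\neg B,\, n} := \bigvee_{l \ge n} \exists x_n \dots \exists x_{l-1}\, (\delta_l \wedge \neg \phi_{B,l}).
\]
The first is correct because the meager sets form a $\sigma$-ideal, and the second by \eqref{eq:baire}.
\end{proof}

\begin{corollary}
\label{cor:ff}
The map $\rho \mapsto \den{\rho}$ is a bijection from the definable relations on $A_1 \times \dots \times A_r$ to the invariant Borel subsets of the fiber product of $\den{A_1},\dots,\den{A_r}$. The functor $\den{-}$ is full and faithful.
\end{corollary}
\begin{proof}
If $\den{\rho} = \den{\sigma}$, then corresponding formulas of $\rho$ and $\sigma$ agree in all countable models, so $\rho = \sigma$ by Fact~\ref{fact:complete}. Now let $P$ be an invariant Borel subset of the fiber product. For each choice of indices $i_1,\dots,i_r$, the set
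\[
\{(\cM,\vec a_1,\dots,\vec a_r) \mid \cM \models \textstyle\bigwedge_t \alpha^t_{i_t}(\vec a_t) \text{ and } (\cM,[i_1,\vec a_1],\dots,[i_r,\vec a_r]) \in P\}
\]
is invariant and Borel, so Theorem~\ref{thm:le} gives a formula $\rho_{i_1 \dots i_r}$ defining it. In each model, these formulas define the preimage of the fiber of $P$. Hence they form a definable relation $\rho$ with $\den{\rho} = P$.

The graph of a Borel equivariant map $u : \den{A_1} \to \den{A_2}$ is invariant and Borel, so it equals $\den{\rho}$ for exactly one $\rho$. Each $\rho^\cM$ is the graph of a function, so $\rho$ is a definable function, and it is the only one that $\den{-}$ takes to $u$.
\end{proof}

\section{Naming the points of a Borel action}
\label{sec:naming}

This section proves Theorems~\ref{thm:naming} and~\ref{thm:main}.

Let $p : X \to \Mod(\cL,\cT)$ be a fiberwise countable Borel $\MOD(\cL,\cT)$-space. By Fact~\ref{fact:ln}, fix a Borel map $c : X \to \NN$ that is injective on each fiber of $p$. For $i \in \NN$, $\vec a \in \NN^{<\omega}$ and $x \in p^{-1}(\cM)$, we say that $(i,\vec a)$ \defn{names} $x$ if $\vec a$ is an injective tuple from $M$ and, in the group $S_M$,
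\[
\forall^* g \in U_{\vec a}\, (c(g \cdot x) = i).
\]
Let $X(i,\vec a) \subseteq X$ be the set of points named by $(i,\vec a)$.

\begin{lemma}
\label{lem:names}
Let $\cM \in \Mod(\cL,\cT)$.
\begin{enumerate}
\item[(a)] Every point of $p^{-1}(\cM)$ has a name.
\item[(b)] No pair names two different points of $p^{-1}(\cM)$.
\item[(c)] If $(i,\vec a)$ names $x \in p^{-1}(\cM)$ and $h \in S_M$, then $(i,h(\vec a))$ names $h \cdot x$.
\item[(d)] Each set $X(i,\vec a)$ is Borel.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): Let $x \in p^{-1}(\cM)$. The Borel sets $\{g \mid c(g \cdot x) = i\}$, for $i \in \NN$, cover $S_M$, so one of them is nonmeager. By \eqref{eq:baire}, it is comeager in $U_{\vec a}$ for some injective $\vec a$.

(b): Suppose that $(i,\vec a)$ names $x, y \in p^{-1}(\cM)$. Two comeager subsets of the nonempty open set $U_{\vec a}$ meet, so $c(g \cdot x) = i = c(g \cdot y)$ for some $g$. Both $g \cdot x$ and $g \cdot y$ lie in the fiber over $g \cdot \cM$, on which $c$ is injective. So $g \cdot x = g \cdot y$, and hence $x = y$.

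(c): The map $g \mapsto g h^{-1}$ is a homeomorphism from $U_{\vec a}$ onto $U_{h(\vec a)}$, and $(g h^{-1}) \cdot (h \cdot x) = g \cdot x$.

(d): If $\vec a$ is an injective tuple from $N$, then $X(i,\vec a) \cap X_N$ is Borel by Fact~\ref{fact:mn}, applied to $\{(x,g) \in X_N \times U_{\vec a} \mid c(g \cdot x) = i\}$. Otherwise it is empty. There are countably many $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:naming}]
We use the index set $I := \NN^2$, filing a name $(i,\vec a)$ under the index $(i,|\vec a|)$. For $(i,m), (j,n) \in I$, consider
\[
\{(\cM,\vec a,\vec b) \in \den{\XX^{m+n}} \mid \cM \in p(X(i,\vec a) \cap X(j,\vec b))\},
\]
where $|\vec a| = m$ and $|\vec b| = n$. This set is Borel by Lemma~\ref{lem:names}(d) and Fact~\ref{fact:ln}, as there are countably many tuples. It is invariant by Lemma~\ref{lem:names}(c). By Theorem~\ref{thm:le}, it is defined by a formula $\epsilon_{(i,m)(j,n)}(\vec x,\vec y)$. Put
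\[
\alpha_{(i,m)}(\vec x) := \epsilon_{(i,m)(i,m)}(\vec x,\vec x).
\]

In each model $\cM$, the disjoint union of the sets $\alpha_{(i,m)}^\cM$ is the set of names of points of $p^{-1}(\cM)$. By Lemma~\ref{lem:names}(a,b), sending each such name to the point of $p^{-1}(\cM)$ that it names is a well-defined surjection onto $p^{-1}(\cM)$. The formulas $\epsilon_{(i,m)(j,n)}$ define the kernel of this surjection, which is an equivalence relation. So, by Fact~\ref{fact:complete}, our formulas form an imaginary sort $A$. The induced bijections $A^\cM \to p^{-1}(\cM)$ combine into a bijection
\[
u : \den{A} \longrightarrow X,
\]
which is equivariant by Lemma~\ref{lem:names}(c). For Borel $C \subseteq X$, the set
\[
q_A^{-1}(u^{-1}(C)) = \{(\cM,(i,m),\vec a) \in D_A \mid \cM \in p(C \cap X(i,\vec a))\}
\]
is Borel, again by Lemma~\ref{lem:names}(d) and Fact~\ref{fact:ln}. Thus $u$ is a Borel equivariant bijection, and so an isomorphism.
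\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functor $\den{-}$ is full and faithful by Corollary~\ref{cor:ff}, and essentially surjective by Theorem~\ref{thm:naming}.
\end{proof}

\begin{remark}
The Lusin--Novikov theorem, which \cite{C19} also quotes, is the case of Theorem~\ref{thm:naming} in which there is no action. Indeed, let $\cL$ consist of infinitely many nullary symbols, and let $\cT$ say that there is exactly one element. Then $\MOD(\cL,\cT)$ is $2^\NN$ with only identity morphisms. Via first representatives, Theorem~\ref{thm:naming} says that every countable-to-one Borel map into $2^\NN$ is isomorphic to the projection from a Borel subset of $2^\NN \times \NN$.
\end{remark}

\section{Interpretations and Borel functors}
\label{sec:interp}

This section deduces Theorem~\ref{thm:functors}. Let $(\cL,\cT)$ and $(\cL',\cT')$ be countable theories. All sorts and definable relations below are those of $\cT'$, and $\cM$ ranges over $\Mod(\cL',\cT')$.

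Suppose that $F$ consists of an imaginary sort $F(\XX)$, with formulas $\alpha_i$ and $\epsilon_{ij}$, and of a definable relation $F(R)$ on $F(\XX)^{n_R}$ for each $R \in \cL$. In each $\cM$ it defines an $\cL$-structure
\[
F^\cM := (F(\XX)^\cM, (F(R)^\cM)_{R \in \cL}).
\]
An $\Lw$-sentence translates into an $\cL'_{\omega_1\omega}$-sentence as follows: write $\forall$ as $\neg\exists\neg$, and replace $\exists x\,(\cdots)$ by $\bigvee_i \exists \vec x\, (\alpha_i(\vec x) \wedge \cdots)$, equality by the appropriate $\epsilon_{ij}$, and $R$ by the appropriate formula of $F(R)$. By induction on formulas, the translation holds in $\cM$ exactly when the original holds in $F^\cM$.

We call $F$ an \defn{interpretation} $(\cL,\cT) \to (\cL',\cT')$ if $\cT'$ proves the translation of every axiom of $\cT$. By Fact~\ref{fact:complete}, this means that $F^\cM \models \cT$ for all $\cM$. A \defn{definable isomorphism} $F \cong G$ is an invertible definable function $f : F(\XX) \to G(\XX)$ that provably carries each $F(R)$ onto $G(R)$. By the same fact, the last condition means that each $f^\cM$ is an isomorphism $F^\cM \cong G^\cM$.

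Ordering the elements of $F(\XX)^\cM$ by their first representatives gives a bijection $e_\cM$ from $F(\XX)^\cM$ onto an initial segment of $\NN$. The value $e_\cM(z)$ is Borel in $(\cM,z)$, since it counts the first representatives that precede the one for $z$. Let $F^*(\cM)$ be the image of the structure $F^\cM$ under $e_\cM$, and let $F^*(g,\cM)$ take $e_\cM(z)$ to $e_{g \cdot \cM}(g \cdot z)$. This defines the Borel functor $F^*$. Any other Borel choice of the bijections $e_\cM$ gives a Borel naturally isomorphic functor.

As in \cite[\S11]{C19}, a Borel functor $\Phi : \MOD(\cL',\cT') \to \MOD(\cL,\cT)$ has an associated fiberwise countable Borel $\MOD(\cL',\cT')$-space
\[
\Sigma(\Phi) := \{(\cM,a) \mid a \text{ is an element of } \Phi(\cM)\},
\qquad
g \cdot (\cM,a) := (g \cdot \cM, \Phi(g,\cM)(a)).
\]
For $R \in \cL$, the set $R_\Phi := \{(\cM,\vec a) \mid \vec a \in R^{\Phi(\cM)}\}$ is an invariant Borel subset of the $n_R$-fold fiber product of $\Sigma(\Phi)$. The definitions give two facts.
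\begin{enumerate}
\item[(1)] A Borel natural isomorphism $\Phi \cong \Psi$ is the same as an isomorphism of spaces $\Sigma(\Phi) \cong \Sigma(\Psi)$ carrying each $R_\Phi$ onto $R_\Psi$. Its components are the maps on fibers, and naturality is equivariance.
\item[(2)] The maps $e_\cM$ form an isomorphism $\den{F(\XX)} \cong \Sigma(F^*)$ carrying each $\den{F(R)}$ onto $R_{F^*}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:functors}]
(i): By Theorem~\ref{thm:naming}, there are an imaginary sort $F(\XX)$ and an isomorphism $u : \den{F(\XX)} \cong \Sigma(\Phi)$. By Corollary~\ref{cor:ff}, the preimage of each $R_\Phi$ under $u$ is $\den{F(R)}$ for some definable relation $F(R)$. On the fiber over $\cM$, the map $u$ is then an isomorphism $F^\cM \cong \Phi(\cM)$. So $F^\cM \models \cT$ for all $\cM$, and $F$ is an interpretation. By (2) and (1), $u$ yields a Borel natural isomorphism $F^* \cong \Phi$.

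(ii): By (1) and (2), Borel natural isomorphisms $F^* \cong G^*$ correspond to isomorphisms $\den{F(\XX)} \cong \den{G(\XX)}$ that restrict on each fiber to an isomorphism $F^\cM \cong G^\cM$. Since $\den{-}$ is full and faithful, each of these is $\den{f}$ for a unique definable function $f$, and $f$ is invertible. As each $f^\cM$ is an isomorphism $F^\cM \cong G^\cM$, this $f$ is a definable isomorphism.
\end{proof}

\end{document}
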